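\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cN{\mathcal N}
\def\cG{\mathcal G}
\def\cE{\mathcal E}
\def\bx{{\bf x}}
\def\br{{\bf r}}
\def\bh{{\bf h}}
\def\ba{{\bf a}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\one{{\bf 1}}
\def\ord{{\rm ord}}

\begin{document}

\title{On the $L_p$ discrepancy of Halton's sequence and the Central Limit Theorem for Hammersley's net: a proof without logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_s(k)$ be the $k$-th point of Halton's sequence in $s\ge2$ pairwise coprime bases. Levin showed that, for every finite $p$, any $N$ consecutive points of this sequence have $L_p$ discrepancy $O(\log^{s/2}N)$. He also obtained a Central Limit Theorem for the local discrepancy of Hammersley's net. His proofs expand moments of every order and depend on the theory of $p$-adic logarithmic forms. We give short proofs of both results. The main tool is Burkholder's martingale inequality. The arithmetic reduces to an elementary count of the solutions of one congruence.
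\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Notations and definitions}
Let $\cP$ be a family of $N\ge 2$ points in $[0,1]^s$. Its local {\bf discrepancy} and its $L_p$ discrepancy are
\begin{gather*}
 D(\bx,\cP)=\#\{\beta\in\cP:\ \beta\in[0,x_1)\times\cdots\times[0,x_s)\}-Nx_1\cdots x_s,\\
 D_{s,p}(\cP)=\Big(\int_{[0,1]^s}|D(\bx,\cP)|^p\,d\bx\Big)^{1/p}.
\end{gather*}
In 1954, Roth \cite{Ro} established the lower bound
\begin{equation}\label{roth}
 D_{s,2}(\cP)\ge c_s(\log N)^{(s-1)/2},\qquad c_s>0.
\end{equation}
Schmidt extended it to every $p>1$ (see \cite{BeCh}). Correspondingly, for $p>1$ the first $N$ terms of any infinite sequence have $L_p$ discrepancy at least $c_{s,p}\log^{s/2}N$ for infinitely many $N$ \cite{Pr}.

These orders are attained. For point sets, this is due to Roth ($p=2$) and Chen \cite{Ch}, and explicit examples were found by Chen and Skriganov \cite{ChSk} and Skriganov \cite{Sk}. Explicit digital sequences of optimal order were given by Dick, Hinrichs, Markhasin and Pillichshammer \cite{DHMP}.

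We are concerned with a much older construction. Fix pairwise coprime integers $b_1,\dots,b_s\ge2$. For $k\in\ZZ$, let $d_{i,j}(k)\in\{0,\dots,b_i-1\}$ be the residue of $\lfloor k/b_i^{j-1}\rfloor$ modulo $b_i$. These are the $b_i$-adic digits of $k$, also when $k<0$. Halton's sequence \cite{Ha} is
\[
 H_s(k)=(\phi_1(k),\dots,\phi_s(k)),\qquad \phi_i(k)=\sum_{j\ge1}d_{i,j}(k)b_i^{-j}.
\]
Hammersley's net and its symmetrized version are
\[
 \cH_{s+1,N}=(H_s(k),k/N)_{0\le k<N},\qquad
 \cH^{sym}_{s+1,N}=(H_s(k),|k|/N)_{-N<k<N}.
\]

\subsection{Main results}
The following three theorems are due to Levin \cite{Le1}, who wrote out the proofs for prime bases. What is new here is the proofs, which treat all pairwise coprime bases at once.

\begin{theorem}\label{T1}
Let $s\ge2$ and $1\le p<\infty$. There is a constant $C=C(p,b_1,\dots,b_s)$ such that, for all $Q\in\ZZ$ and $N\ge2$,
\[
 D_{s,p}\big((H_s(k))_{k=Q}^{Q+N-1}\big)\le C\log^{s/2}N .
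\]
\end{theorem}

Write $\cH_N=\cH_{s+1,N}$ if $s\ge3$, and $\cH_N=\cH^{sym}_{3,N}$ if $s=2$.

\begin{theorem}\label{T2}
Let $s\ge2$, and let $\bar\bx$ be uniformly distributed in $[0,1]^{s+1}$. Then
\[
 D(\bar\bx,\cH_N)/D_{s+1,2}(\cH_N)\stackrel{w}{\longrightarrow}\cN(0,1)\qquad(N\to\infty).
\]
\end{theorem}

\begin{theorem}\label{T3}
For $s\ge2$ and $0<p<\infty$,
\[
 \lim_{N\to\infty}\frac{D_{s+1,p}(\cH_N)}{D_{s+1,2}(\cH_N)}
 =\Big(\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}|u|^pe^{-u^2/2}\,du\Big)^{1/p}.
\]
\end{theorem}

In \cite{Le1}, a moment of arbitrary order is expanded, and the resulting systems of congruences are treated case by case with Yu's theorem on $p$-adic logarithmic forms. The separate exposition \cite{Le2} of the case $s=p=2$ also rests on Yu's theorem.

Like Levin, we start from the classical splitting of the discrepancy function into $n^s$ bounded pieces $D_\br$, where $n\asymp\log N$ (see \cite{Ha} and \cite[Ch.~3]{Ni}). For Theorem~\ref{T1}, however, we never multiply these pieces together. If $D_\br$ were a martingale difference at time $r_i$ in each coordinate $i$, Burkholder's inequality would give the bound $n^{s/2}$ at once. In fact, a truncation of $D_\br$ is spread over several earlier times, and a spread of length $J$ forces a congruence modulo some $b_i^J$. In a cube of side $J$, only about $J$ indices $\br$ satisfy such a congruence. The reason is simply that a nonzero multiple of $b_i^J$ is at least $2^J$ in absolute value. Applied to the $(n/J)^s$ cubes, Burkholder's inequality bounds the contribution of these indices by about
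\[
 J\,(n/J)^{s/2}=n^{s/2}J^{1-s/2}.
\]
For $s\ge3$, this can be summed over $J=1,2,4,\dots$. For $s=2$, we also use the growth of the multiplicative order of one base modulo powers of the other.

\begin{remark}
The congruence just mentioned, and the idea of comparing two of its solutions, occur in \cite[Lemmas 6, 8 and 12]{Le1}, where they lead to an application of Yu's theorem. Sorting frequencies by divisibility to obtain a martingale is a device of Gundy and Varopoulos \cite{GV}. Square function inequalities applied in each coordinate are standard in discrepancy theory \cite{Bi,DHMP,Sk}. Approximation by trigonometric polynomials is familiar from the study of lacunary sums \cite{Ka}. For Theorem~\ref{T2} we apply the martingale Central Limit Theorem in a single coordinate, as Voln\'y \cite{Vo} does for stationary fields.
\end{remark}

The paper is arranged as follows. Section 2 contains the decomposition of the discrepancy function (Lemma~\ref{L1}) and the martingale estimate (Lemma~\ref{L2}). Section 3 counts the solutions of the congruence (Lemma~\ref{L3}). Theorem~\ref{T1} follows in \S4.1. The rest of Section 4 proves Theorems~\ref{T2} and~\ref{T3}.

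\section{Beginning of the proof of the Theorems}
\subsection{A preliminary lemma}
Throughout, $s\ge2$ and $p\ge2$. Constants in $O$ and $\ll$ depend only on $p$ and the bases, unless we say otherwise. Intervals of indices consist of integers, and a \emph{cube of side $J$} is a product of $s$ sets of $J$ consecutive integers. Put $e(y)=\exp(2\pi\sqrt{-1}\,y)$ and
\[
 n=\lceil\log_2N\rceil+1,\quad b_0=b_1\cdots b_s,\quad
 P_\br=b_1^{r_1}\cdots b_s^{r_s},\quad P_{\br,i}=P_\br/b_i^{r_i}.
\]
Let $I=[U,V)$, where $U,V\in\ZZ$ and $0<V-U\le2N\le 2^n$, and let
\[
 D_I(\bx)=D(\bx,(H_s(k))_{k\in I}).
\]

We regard $\bx\in[0,1]^s$ as a uniformly distributed random point, and write $x_i=\sum_{j\ge1}x_{i,j}b_i^{-j}$. By the Chinese Remainder Theorem, the conditions
\[
 d_{i,j}(X)=x_{i,j}\qquad(1\le i\le s,\ 1\le j\le n)
\]
define a uniformly distributed residue $X$ modulo $b_0^n$. Expectations $\EE$ and norms $\|\cdot\|_p$ refer to this probability space. For $m\in\ZZ$ and $\bh\in\ZZ^s$, put $|\bh|=\max_i|h_i|$ and
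\[
 \xi_{\br,m,\bh}=\frac m{P_\br}+\frac{h_1}{b_1^{r_1}}+\cdots+\frac{h_s}{b_s^{r_s}} .
\]

\begin{lemma}\label{L1}
There are real functions $D_\br$ and $D_\br^T$ of $X$, for $\br\in[1,n]^s$ and $T\ge1/2$, such that $D_\br^T=D_\br$ for large $T$, and
\begin{gather}
 D_I=\sum_\br D_\br+O(1)\quad\text{almost everywhere},\label{dec}\\
 \|D_\br-D_\br^T\|_p\ll T^{-\gamma},\qquad \gamma=\frac1{(s+1)p},\label{app}\\
 D_\br^T=\sum_{0<|m|\le T}\ \sum_{|\bh|\le T}c_{\br,m,\bh}
 \Big(e\Big(\frac{-mU}{P_\br}\Big)-e\Big(\frac{-mV}{P_\br}\Big)\Big)e(\xi_{\br,m,\bh}X).\label{four}
\end{gather}
The coefficients $c_{\br,m,\bh}$ are $O(1)$, do not depend on $I$, and vanish for $|m|>P_\br/2$.
\end{lemma}

\begin{proof}
We may assume that every $x_i$ is irrational. Let $r_i$ be the first place at which the digits of $k$ and $x_i$ differ, and call these two digits $u_i$ and $v_i$. Then $\phi_i(k)<x_i$ if and only if $u_i<v_i$. Given values $\br\in[1,n]^s$, $\bu$, $\bv$ occur exactly when
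\[
 d_{i,r_i}(X)=v_i,\qquad X\equiv k+(v_i-u_i)b_i^{r_i-1}\pmod{b_i^{r_i}}\qquad(1\le i\le s).
\]
These $s$ congruences amount to one, $X\equiv k+w\pmod{P_\br}$, with $w=w(\br,\bu,\bv)$. Put
\begin{gather*}
 f_0(X)=\sum_{k\in I}\Big(\one\big(X\equiv k+w\bmod P_\br\big)-\frac1{P_\br}\Big),\qquad
 f_i(X)=\one\big(d_{i,r_i}(X)=v_i\big),\\
 D_\br=\sum_{\bu,\bv}f_0f_1\cdots f_s,
\end{gather*}
where the last sum is over $0\le u_i<v_i<b_i$, $1\le i\le s$. At most $s$ integers $k\in I$ have $r_i>n$ for some $i$. Moreover,
\[
 \sum_\br\sum_{\bu,\bv}\frac{f_1\cdots f_s}{P_\br}=\prod_{i=1}^s\sum_{j=1}^n x_{i,j}b_i^{-j}=x_1\cdots x_s+O(2^{-n}).
\]
This proves \eqref{dec}.

The function $f_i$ has period $q_i$, where $q_0=P_\br$ and $q_i=b_i^{r_i}$ for $i\ge1$. Write $f_i(X)=\sum_{-q_i/2<h\le q_i/2}\hat f_i(h)e(hX/q_i)$. We have $\hat f_0(0)=0$ and
\begin{equation}\label{f0}
 \hat f_0(m)=e(-mw/P_\br)\,\frac{e(-mU/P_\br)-e(-mV/P_\br)}{P_\br(1-e(-m/P_\br))}\qquad(m\ne0).
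\end{equation}
The denominator is at least $4|m|$ in absolute value. For $i\ge1$, $f_i$ is the indicator of an interval of residues, so its coefficients are geometric sums of the same kind. Thus $|\hat f_i(h)|\le1/\max(1,|h|)$ for $0\le i\le s$.

Let $f_i^T$ be the part of the expansion with $|h|\le T$. It is real. The Hausdorff--Young inequality states that $\|f\|_\rho\le(\sum_h|\hat f(h)|^{\rho'})^{1/\rho'}$ for $\rho\ge2$ and $1/\rho+1/\rho'=1$. With $\rho=(s+1)p$, it gives
\[
 \|f_i\|_\rho\ll1,\qquad\|f_i^T\|_\rho\ll1,\qquad\|f_i-f_i^T\|_\rho\ll T^{-1/\rho}.
\]
Define $D_\br^T=\sum_{\bu,\bv}f_0^Tf_1^T\cdots f_s^T$. Replacing one factor at a time and using H\"older's inequality, we get \eqref{app}. Multiplying out and using \eqref{f0}, we get \eqref{four}.
\end{proof}

\subsection{The martingale lemma}
The \emph{$i$-th level} $\lambda_i(\xi)$ of a frequency $\xi\in b_0^{-n}\ZZ$ is the least $t\ge0$ for which the reduced denominator of $b_i^t\xi$ is coprime to $b_i$. It depends only on $\xi$ modulo $1$, and
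\begin{equation}\label{ultra}
 \lambda_i(\xi-\xi')\le\max(\lambda_i(\xi),\lambda_i(\xi')),\quad\text{with equality if }\lambda_i(\xi)\ne\lambda_i(\xi').
\end{equation}
For $0\le t\le n$, let $E_{i,t}$ be the conditional expectation that averages over the digits $x_{i,t+1},\dots,x_{i,n}$. It averages over translations of $X$ by multiples of $b_i^t(b_0/b_i)^n$. Hence
\begin{equation}\label{proj}
 E_{i,t}\,e(\xi X)=\one(\lambda_i(\xi)\le t)\,e(\xi X).
\end{equation}
We put $E_{i,-1}=0$, and $E_{i,t}=E_{i,n}$ for $t>n$.

\begin{known}[Burkholder \cite{Bu}]\label{TA}
Let $1<p<\infty$, let $g_0,\dots,g_k$ be a real martingale, and put $g_{-1}=0$. Then
$\|g_k\|_p\le C_p\big\|(\sum_{a=0}^k|g_a-g_{a-1}|^2)^{1/2}\big\|_p$, where $C_p$ depends only on $p$.
\end{known}

For $p\ge2$, the triangle inequality in $L_{p/2}$ turns this into
\begin{equation}\label{burk}
 \|g_k\|_p^2\ll\sum_{a=0}^k\|g_a-g_{a-1}\|_p^2 .
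\end{equation}

\begin{lemma}\label{L2}
Let $R\subseteq[1,n]^s$ have at most $A$ points in each cube of side $J$. For $\br\in R$, let $G_\br$ be a real function with $\|G_\br\|_p\le1$ that is a linear combination of characters $e(\xi X)$ with
\begin{equation}\label{loc}
 r_i-J<\lambda_i(\xi)\le r_i\qquad(1\le i\le s).
\end{equation}
Then $\|\sum_{\br\in R}G_\br\|_p^2\ll A\,\#R$.
\end{lemma}

\begin{proof}
Let $G=\sum_{\br\in R} G_\br$. For $\ba\in\ZZ_{\ge0}^s$, put
\[
 \Delta_\ba=\prod_{i=1}^s\big(E_{i,(a_i+1)J-1}-E_{i,a_iJ-1}\big).
\]
Applying \eqref{burk} in each of the $s$ coordinates in turn, we obtain $\|G\|_p^2\ll\sum_\ba\|\Delta_\ba G\|_p^2$.

We have $\|\Delta_\ba G_\br\|_p\le2^s$. By \eqref{proj} and \eqref{loc}, $\Delta_\ba G_\br=0$ unless $a_iJ\le r_i<(a_i+2)J$ for all $i$. Let $\nu_\ba$ be the number of $\br\in R$ satisfying these inequalities. Then $\nu_\ba\le2^sA$ and $\sum_\ba\nu_\ba\le2^s\#R$. Therefore $\|G\|_p^2\ll\sum_\ba\nu_\ba^2\ll A\,\#R$.
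\end{proof}

\section{Counting the solutions of a congruence}
Apart from fractions whose denominators are coprime to $b_i$, the frequency $\xi_{\br,m,\bh}$ equals $(m+h_iP_{\br,i})/(b_i^{r_i}P_{\br,i})$. Hence, for $0\le J\le r_i$,
\begin{equation}\label{lev}
 \lambda_i(\xi_{\br,m,\bh})\le r_i-J\quad\Longleftrightarrow\quad b_i^J\mid m+h_iP_{\br,i}.
\end{equation}
Let $T\ge1$ and $\ell=\log_2(2T)$. For $2\le J\le n$, let $R_J=R_J(T)$ be the set of $\br\in[1,n]^s$ such that
\begin{equation}\label{cong}
 m+hP_{\br,i}\equiv0\pmod{b_i^J}
\end{equation}
for some $i$ and some integers $m,h$ with $0<|m|\le T$, $|h|\le T$. Put $R_1=[1,n]^s$, and $R_J=\emptyset$ for $J>n$. These sets decrease as $J$ grows. By \eqref{lev}, and because levels are nonnegative,
\begin{equation}\label{good}
 \text{if $\br\notin R_J$, then every frequency in \eqref{four} satisfies \eqref{loc}.}
\end{equation}

\begin{lemma}\label{L3}
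Let $1\le J\le n$. Then
\begin{enumerate}
\item[\rm(a)] each cube of side $J$ contains $O(\ell^{s-1}J)$ points of $R_J$;
\item[\rm(b)] $\#R_J\ll T^3n^{s-1}(1+n2^{-J})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim is trivial for $J\le4\ell$. So let $J>4\ell$, that is, $2^{J/2}>4T^2$. Then $h\ne0$ in \eqref{cong}, since $0<|m|<b_i^J$. Cut the cube into $O(1)$ boxes, in each of which every coordinate varies by at most $J/(2\log_2b_0)$.

Suppose that $(\br,m,h)$ and $(\br',m',h')$ satisfy \eqref{cong} with the same $i$, and that $\br,\br'$ lie in the same box. Write $P_{\br,i}/P_{\br',i}=y/y'$ in lowest terms, so that $1\le y,y'\le2^{J/2}$. We have
\[
 m'hP_{\br,i}\equiv-mm'\equiv mh'P_{\br',i}\pmod{b_i^J}.
\]
Cancelling $\gcd(P_{\br,i},P_{\br',i})$, which is coprime to $b_i$, we see that $b_i^J$ divides $m'hy-mh'y'$. This integer is at most $2T^22^{J/2}<2^J$ in absolute value, so it is zero. Hence $y\mid mh'$ and $y'\mid m'h$. It follows that $y,y'\le T^2$, and so $|r_j-r'_j|\le2\ell$ for every $j\ne i$. Since $r_i$ takes at most $J$ values, each box and each $i$ give $O(\ell^{s-1}J)$ points.

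(b) We may assume that $J\ge2$. Fix $i,m,h$; there are $O(T^2)$ choices. Choose an index $j\ne i$ and a prime $q\mid b_i$. If two solutions $\br$ of \eqref{cong} differ only in the $j$-th coordinate, by $d\ge1$, then $q^J\mid m(b_j^d-1)$.

Put $a=b_j^{2(q-1)}$. Then $a\equiv1\pmod q$, and $a\equiv1\pmod4$ if $q=2$. For such $a$, the binomial theorem gives the familiar identity
\[
 \ord_q(a^d-1)=\ord_q(a-1)+\ord_q d,
\]
where $\ord_q$ is the exponent of $q$ in an integer. As $b_j^d-1$ divides $a^d-1$, we obtain $q^J\mid m(a-1)d$. Thus $d\gg2^J/T$. Each of the $n^{s-1}$ lines in the $j$-th direction therefore contains $O(1+nT2^{-J})$ solutions.
\end{proof}

\begin{corollary}\label{C1}
For each $\br$, let $G_\br$ be a real function with $\|G_\br\|_p\le1$ that is a linear combination of the characters $e(\xi_{\br,m,\bh}X)$ with $0<|m|\le T$, $|\bh|\le T$. Then, for $1\le J\le n$,
\begin{equation}\label{shell}
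 \Big\|\sum_{\br\in R_J\setminus R_{2J}}G_\br\Big\|_p\ll\ell^{s-1}n^{s/2}
 \min\Big(J^{1-s/2},\ T^{3/2}\Big(\frac Jn+\frac1J\Big)^{1/2}\Big).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{good} and Lemma~\ref{L3}(a), Lemma~\ref{L2} applies with $2J$ in place of $J$ and with $A\ll\ell^{s-1}J$. So the square of the left side is $O(\ell^{s-1}J\,\#R_J)$. Lemma~\ref{L3}(a) gives $\#R_J\ll(n/J)^s\ell^{s-1}J$, and the first bound follows. The second follows from Lemma~\ref{L3}(b), since $J2^{-J}\ll1/J$.
\end{proof}

\section{Completion of the proofs}
\subsection{Proof of Theorem 1}
Since $L_p$ norms increase with $p$, the assumption $p\ge2$ is no restriction. Let $T$ and $J$ run over $1,2,4,\dots$, with $J\le n$. For each $T$, the sets $R_J\setminus R_{2J}$ partition $[1,n]^s$.

The minimum in \eqref{shell}, summed over $J$, is $O(\ell)$. Indeed, there are $O(\ell)$ values of $J$ with $J\le T^3$ or $J\ge n/T^3$, and for these we use $J^{1-s/2}\le1$. For the other values, the second entry is at most $(T^3J/n)^{1/2}+(T^3/J)^{1/2}$, which gives two geometric series with bounded sums.

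By \eqref{app}, $\|D_\br^T-D_\br^{T/2}\|_p\ll T^{-\gamma}$. Hence Corollary~\ref{C1} gives
\[
 \Big\|\sum_\br\big(D_\br^T-D_\br^{T/2}\big)\Big\|_p\ll T^{-\gamma}\ell^sn^{s/2}\ll T^{-\gamma/2}n^{s/2}.
\]
Adding these estimates for $2T,4T,\dots$, we obtain
\begin{equation}\label{tail}
 \Big\|\sum_\br\big(D_\br-D_\br^T\big)\Big\|_p\ll T^{-\gamma/2}n^{s/2}\qquad(T=\tfrac12,1,2,4,\dots).
\end{equation}
By \eqref{four}, $D_\br^{1/2}=0$. So \eqref{dec} and \eqref{tail} yield
\begin{equation}\label{main}
 \|D_I\|_p\ll n^{s/2},
\end{equation}
uniformly in $I$. The choice $I=[Q,Q+N)$ proves Theorem~\ref{T1}. \qed

\subsection{Proof of Theorem 2}
We use the following case of McLeish's theorem.

\begin{known}[{\cite[Theorem 2.3]{Mc}}]\label{TB}
For each $N$, let $(\zeta_{N,t})_t$ be a finite sequence of real martingale differences with mean zero. Suppose that $\EE\max_t\zeta_{N,t}^2\to0$ and that $\sum_t\zeta_{N,t}^2\to1$ in probability. Then $\sum_t\zeta_{N,t}\stackrel{w}{\to}\cN(0,1)$.
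\end{known}

Let $\bar\bx=(\bx,x_{s+1})$ and $M=\lceil Nx_{s+1}\rceil$. The variable $M$ is uniform on $\{1,\dots,N\}$ and independent of $\bx$. From now on, expectations and norms also average over $x_{s+1}$, and $E_{i,t}$ acts with $x_{s+1}$ held fixed. Take
\[
 I=[0,M)\quad\text{if }s\ge3,\qquad I=[-M,M)\quad\text{if }s=2.
\]
Since $|k|/N<x_{s+1}$ is equivalent to $|k|<M$, we have
\begin{equation}\label{W}
 W:=D(\bar\bx,\cH_N)=D_I(\bx)+O(1).
\end{equation}
All the preceding estimates are uniform in $I$, so they survive averaging over $M$. In particular, \eqref{main}, together with \eqref{roth} in dimension $s+1$, gives
\begin{equation}\label{size}
 n^{s/2}\ll\|W\|_2\le\|W\|_p\ll n^{s/2}.
\end{equation}
The first lemma deals with oscillation in $M$.

\begin{lemma}\label{L4}
Let $(\omega_j)$ be a finite family of real numbers with $1/N\le|\omega_j|\le1/2$. Suppose that, for each $y>0$, at most $A$ indices $j$ have $|\omega_j|\in[y,2y)$. If $|c_j|\le1$, then $\|\sum_jc_je(\omega_jM)\|_2^2\ll A^2n$.
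\end{lemma}

\begin{proof}
Put $j$ in group $u\in[0,n]$ if $2^u\le N|\omega_j|<2^{u+1}$. Let $j$ and $j'$ lie in groups $u\ge v$. If $u\ge v+2$, the distance from $\omega_j-\omega_{j'}$ to $\ZZ$ is at least $|\omega_j|-|\omega_{j'}|\ge2^{u-1}/N$. Summing a geometric progression, we then get $|\EE\, e((\omega_j-\omega_{j'})M)|\le2^{-u}$. So in all cases this quantity is at most $2^{1-(u-v)}$. It remains to expand the square and sum over $u$ and $v$.
\end{proof}

Fix a power of two $T\ge1$. Until the end of the proof of Lemma~\ref{L6}, constants may depend on $T$, and $N$ is large. Let $K$ be the power of two in $[\log_2n,2\log_2n)$, and let $L=\lceil n^{1-1/(2s)}\rceil$. We write $F\lesssim G$ if $F\ll K^CG$ for some constant $C$. Define
\[
 \cG=\{\br\in[1,n]^s\setminus R_K:\ r_1\ge L+K,\ P_\br\le Nb_0^{-K}\},\qquad Z=\sum_{\br\in\cG}D_\br^T .
\]
By \eqref{four},
\begin{equation}\label{sup}
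 |D_\br^T|\ll\min(1,N/P_\br).
\end{equation}
By \eqref{good}, Lemma~\ref{L2} with $p=4$, $J=K$ and $A=K^s$ shows that
\begin{equation}\label{sub}
 \Big\|\sum_{\br\in R}D_\br^T\Big\|_4^2\lesssim\#R\qquad\text{for every }R\subseteq[1,n]^s\setminus R_K .
\end{equation}

\begin{lemma}\label{L5}
We have $\|\sum_{\br\in[1,n]^s} D_\br^T-Z\|_2=o(n^{s/2})$.
\end{lemma}

\begin{proof}
First consider the indices outside $R_K\cup\cG$. By \eqref{sup}, those with $P_\br>Nn^s$ contribute $O(1)$. The others satisfy $r_1<L+K$ or $\log P_\br=\log N+O(K)$, so there are $O(Ln^{s-1})$ of them. By \eqref{sub}, they contribute $o(n^{s/2})$.

It remains to treat $R_K$. If $s\ge3$, we sum \eqref{shell} over $J=K,2K,4K,\dots$ and get $O(n^{s/2}K^{-1/2})$.

Let $s=2$. Condition \eqref{cong} does not involve $r_i$, so $R_K$ is a union of complete rows and columns of $[1,n]^2$. By Lemma~\ref{L3}(b), $\#R_K\ll n$, so there are $O(1)$ such rows and columns. Hence each interval $[y,2y)$ contains $O(1)$ of the numbers $P_\br$, $\br\in R_K$. By \eqref{sup}, the terms with $P_\br>N$ contribute $O(1)$. For the other terms, fix $X$. As $U=-M$ and $V=M$, formula \eqref{four} is a sum of exponentials $e(\pm mM/P_\br)$ with bounded coefficients and $1/N\le|m|/P_\br\le1/2$. By Lemma~\ref{L4} with $A\ll1$, these terms contribute $O(\sqrt n)$.
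\end{proof}

Let $\alpha=(\br,m,\bh)$ run over the triples with $\br\in\cG$, $0<|m|\le T$, $|\bh|\le T$. By \eqref{four},
\[
 Z=\sum_\alpha a_\alpha(M)e(\xi_\alpha X),\qquad a_\alpha(M)\ll1.
\]
By \eqref{good}, we have
\begin{equation}\label{locK}
 r_i-K<\lambda_i(\xi_\alpha)\le r_i\qquad(1\le i\le s),
\end{equation}
and in particular $\lambda_1(\xi_\alpha)>L$. Thus $Z$ is the sum of the real martingale differences
\[
 Z_t=(E_{1,t}-E_{1,t-1})Z=\sum_{\lambda_1(\xi_\alpha)=t}a_\alpha(M)e(\xi_\alpha X),\qquad L<t\le n.
\]
Only the $D_\br^T$ with $t\le r_1<t+K$ contribute to $Z_t$. Therefore \eqref{sub} gives
\begin{equation}\label{Zt}
 \|Z_t\|_4^2\lesssim n^{s-1}.
\end{equation}

\begin{lemma}\label{L6}
The variance of $\sum_tZ_t^2$ is $o(n^{2s})$.
\end{lemma}

\begin{proof}
It suffices to write $\sum_t Z_t^2$ as a constant plus three terms, each of squared $L_2$ norm $o(n^{2s})$.

{\bf Step 1.} Put $Y_t=Z_t^2-E_{1,t-L}(Z_t^2)$. Then $E_{1,t}Y_t=Y_t$ and $E_{1,t-L}Y_t=0$, so $Y_t$ and $Y_{t'}$ are orthogonal for $|t-t'|\ge L$. By \eqref{Zt},
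\[
 \Big\|\sum_tY_t\Big\|_2^2\lesssim nL\,n^{2s-2}\ll n^{2s-1/(2s)}.
\]
Since $Z_t^2=Z_t\overline{Z_t}$, formula \eqref{proj} shows that what remains is
\begin{equation}\label{pairs}
 \sum_tE_{1,t-L}(Z_t^2)=\sum_{(\alpha,\beta)\in\cE}a_\alpha(M)\overline{a_\beta(M)}\,e((\xi_\alpha-\xi_\beta)X).
\end{equation}
Here $\cE$ is the set of pairs with $\lambda_1(\xi_\alpha)=\lambda_1(\xi_\beta)\ge\lambda_1(\xi_\alpha-\xi_\beta)+L$. We call such $\alpha$ and $\beta$ \emph{partners}.

{\bf Step 2.} We claim that each $\alpha$ has $\lesssim\Lambda:=(n/L)^{s-1}$ partners. For a partner $\beta=(\br,m,\bh)$, there are $O(K)$ possible values of $(r_1,m,\bh)$, by \eqref{locK}. Let $\beta'=(\br',m,\bh)$ be another partner, with $r'_1=r_1$ and $\br'\ne\br$. By \eqref{ultra}, $\lambda_1(\xi_\beta-\xi_{\beta'})\le r_1-L$. As in \eqref{lev}, this means that
\[
 b_1^L\mid m(P_{\br',1}-P_{\br,1}).
\]
After division by $\gcd(P_{\br,1},P_{\br',1})$, the right side is a nonzero multiple of $b_1^L$ of absolute value at most $Tb_0^{|\br-\br'|}$. Hence $|\br-\br'|\gg L$, and the claim follows. In particular, $\#\cE\lesssim n^s\Lambda$.

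{\bf Step 3.} For $\eta\in b_0^{-n}\ZZ\setminus\ZZ$, let $\nu(\eta)$ be the number of pairs in $\cE$ with $\xi_\alpha-\xi_\beta\equiv\eta\pmod1$. We show that $\nu(\eta)\lesssim n^{s-1}\Lambda$. Write $\alpha=(\br,m,\bh)$ and $\beta=(\br',m',\bh')$.

Suppose that $|\br-\br'|\ge K$; say $r_i\ge r_i'+K$. By \eqref{locK} and \eqref{ultra},
\begin{equation}\label{far}
 \lambda_i(\xi_\alpha-\xi_\beta)=\lambda_i(\xi_\alpha)>0 .
\end{equation}
Thus $\eta$ leaves at most $K$ values for $r_i$. By Step 2, there are $\lesssim n^{s-1}\Lambda$ such pairs.

Suppose that $|\br-\br'|<K$. Fix $\br-\br'$, $m$, $\bh$, $m'$, $\bh'$ and the real number $\eta'=\xi_\alpha-\xi_\beta$. As $\eta'\equiv\eta\pmod 1$ and $\eta'\ll1$, there are $\lesssim1$ choices, and $\eta'\ne0$. In the variables $z_i=b_i^{-r_i}$, we now have an equation
\[
 \mu_0z_1\cdots z_s+\mu_1z_1+\cdots+\mu_sz_s-\eta'=0
\]
with fixed coefficients. Its left side is a nonzero polynomial of degree at most one in each variable. By induction on $s$, such a polynomial has at most $sn^{s-1}$ zeros in a product of $s$ sets of size $n$. This proves the bound for $\nu(\eta)$.

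Apply Parseval's identity in $X$, for each fixed $M$. The part of \eqref{pairs} with $\xi_\alpha-\xi_\beta\notin\ZZ$ has squared norm
\[
 \ll\sum_{\eta\bmod 1,\ \eta\not\equiv0}\nu(\eta)^2\lesssim n^{s-1}\Lambda\,\#\cE\lesssim n^{2s-1}\Lambda^2\le n^{2s-1/s}.
\]

{\bf Step 4.} The part of \eqref{pairs} with $\xi_\alpha-\xi_\beta\in\ZZ$ is a trigonometric polynomial in $M$. By \eqref{far}, its pairs satisfy $|\br-\br'|<K$. So, by \eqref{four}, each $\br\in\cG$ contributes $\lesssim1$ terms $c\,e(\omega M)$, where $c\ll1$ and
\[
 \omega=\epsilon m/P_\br+\epsilon'm'/P_{\br'},\qquad\epsilon,\epsilon'\in\{0,1,-1\}.
\]
The terms with $\omega=0$ form a constant. If $\omega\ne0$, then, as $b_0^KP_\br\,\omega\in\ZZ$ and $2^L\le P_\br\le Nb_0^{-K}$,
\[
 \frac1N\le\frac{b_0^{-K}}{P_\br}\le|\omega|\le\frac{2Tb_0^K}{P_\br}\le\frac12 .
\]
The condition $|\omega|\in[y,2y)$ thus confines $\log P_\br$ to an interval of length $O(K)$, and so holds for $\lesssim n^{s-1}$ terms. By Lemma~\ref{L4}, the sum of the terms with $\omega\ne0$ has squared norm $\lesssim n^{2s-1}$.
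\end{proof}

\subsubsection{End of the proof of Theorem 2}
Let $0<\varepsilon<1/2$. By \eqref{dec}, \eqref{tail}, \eqref{W}, \eqref{size} and Lemma~\ref{L5}, we can fix $T$ so that $\|W-Z\|_2\le\varepsilon\|W\|_2$ for all large $N$. Then $\sigma:=\|Z\|_2\gg n^{s/2}$, and
\begin{equation}\label{close}
 \big\|\,W/\|W\|_2-Z/\sigma\big\|_2\le2\varepsilon .
\end{equation}
By \eqref{Zt}, $\EE\max_t(Z_t/\sigma)^4\le\sigma^{-4}\sum_t\EE Z_t^4\lesssim1/n$. The sum $\sum_t(Z_t/\sigma)^2$ has mean $1$, and its variance tends to zero by Lemma~\ref{L6}. Theorem~\ref{TB} therefore gives $Z/\sigma\stackrel{w}{\to}\cN(0,1)$. Together with \eqref{close}, this shows that for every real $u$,
\[
 \limsup_{N\to\infty}\big|\EE\exp(\sqrt{-1}\,uW/\|W\|_2)-\exp(-u^2/2)\big|\le2\varepsilon|u| .
\]
Since $\varepsilon$ is arbitrary, Theorem~\ref{T2} follows. \qed

\subsection{Proof of Theorem 3}
Let $0<p<\infty$. By \eqref{size}, the variables $W/\|W\|_2$ are bounded in $L_{p+2}$, uniformly in $N$. So their absolute $p$-th powers are uniformly integrable. By Theorem~\ref{T2}, $\EE|W|^p/\|W\|_2^p$ then tends to the absolute $p$-th moment of $\cN(0,1)$. Taking $p$-th roots completes the proof. \qed

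\begin{remark}
In \cite[Remark 1]{Le1}, Levin raises the question why the need for symmetrization disappears as the dimension grows. In the present proof this is governed by the factor $J^{1-s/2}$ in \eqref{shell}. The indices with $J\asymp n$ contribute $O(n)$ in every dimension. This is negligible compared with $n^{s/2}$ when $s\ge3$. When $s=2$, it is small enough for Theorem~\ref{T1} but not for Theorem~\ref{T2}. Symmetrization is used only to remove this contribution, in the last paragraph of the proof of Lemma~\ref{L5}.
\end{remark}

\end{document}
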